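\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\DeclareMathOperator{\Sw}{\mathsf{Sw}}
\newcommand{\dex}{\delta_{\mathrm{ex}}}
\newcommand{\dsw}{\delta_{\mathrm{sw}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Switching Thresholds for Spanning Trees, Powers of Cycles, and Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given $n$-vertex graphs $H$ and $G$, the switch graph $\Sw_k(H,G)$ has as its vertices the copies of $H$ in $G$, with two copies adjacent when one is obtained from the other by replacing at most $k$ edges. Kang and Legrand-Duchesne asked for which spanning structures this graph, with $k$ bounded, has a phase transition near the minimum degree at which it is forced to be nonempty. We settle the connectivity form of their problem, asymptotically, for three classical embedding theorems. First, we prove that bounded switches connect all copies of a bounded-degree spanning tree once the minimum degree is $(1/2+\eps)n$. Second, we prove that they connect all $r$-th powers of Hamilton cycles once it is $(r/(r+1)+\eps)n$. Both constants are the ones needed for a single copy to exist. Third, we show that the bandwidth theorem has no such strengthening, and we find the correct constants for two bipartite families with existence threshold $1/2$: the threshold for connectivity is $2/3$ for toroidal grids and $1-1/s$ for $s$-fold blow-ups of cycles ($s\geq 2$).
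\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $H$ and $G$ be graphs on $n$ vertices. A \emph{copy} of $H$ in $G$ is a spanning subgraph of $G$ that is isomorphic to $H$. For a positive integer $k$, the \emph{switch graph} $\Sw_k(H,G)$ is the graph whose vertices are the copies of $H$ in $G$, where distinct copies $H_1$ and $H_2$ are adjacent if $|E(H_1)\setminus E(H_2)|\leq k$. Thus, $\Sw_k(H,G)$ is connected when every copy can be turned into every other by replacing a few edges at a time, with a complete copy of $H$ present after each step.

Many theorems of extremal graph theory say that $\Sw_k(H,G)$ is nonempty when $G$ has large minimum degree. The first is Dirac's theorem \cite{Dirac} on Hamilton cycles. Koml\'os, S\'ark\"ozy, and Szemer\'edi proved that, for large $n$, minimum degree $(1/2+\eps)n$ forces every spanning tree of bounded degree \cite{KSStrees} and minimum degree $rn/(r+1)$ forces the $r$-th power of a Hamilton cycle \cite{KSSpowers}. The latter statement was conjectured by P\'osa and Seymour. The bandwidth theorem of B\"ottcher, Schacht, and Taraz \cite{BST} says that minimum degree $(1-1/t+\eps)n$ forces every $t$-colorable graph of bounded degree and sublinear bandwidth.

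Much less is known about connectedness. Kleer, Patel, and Stroh \cite{KPS} showed that bounded switches connect all Hamilton cycles when the minimum degree is at least $n/2+7$. Kang and Legrand-Duchesne \cite{KLD} studied perfect matchings in detail and again found a transition near $n/2$. They then asked \cite[Problem~7.4]{KLD} for which other spanning structures some bounded $k$ gives a phase transition in the geometry of $\Sw_k(H,G)$ close to the existence threshold. We answer this question, as far as connectedness is concerned, for each of the three extensions of Dirac's theorem mentioned above. We do not address lower-order terms or the expansion of the switch graph.

\subsection{Main results}

Let $\mathcal F$ be an infinite family of graphs. Its \emph{existence threshold} $\dex(\mathcal F)$ is the infimum of the numbers $\alpha$ such that, for all large $n$, every $n$-vertex graph $G$ with minimum degree at least $\alpha n$ contains every $n$-vertex graph $H\in\mathcal F$. Its \emph{switching threshold} $\dsw(\mathcal F)$ is the infimum of the numbers $\alpha$ for which there is a constant $k$ such that $\Sw_k(H,G)$ is nonempty and connected for all large $n$ and all such $H$ and $G$. Clearly $\dsw(\mathcal F)\geq\dex(\mathcal F)$. Our first theorem says that equality holds for trees.

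\begin{theorem}\label{thm:trees}
For every $\Delta\geq 2$, the family of trees with maximum degree at most $\Delta$ has switching threshold $1/2$.
\end{theorem}

Next, let $C_m^r[s]$ be the graph whose vertex set is the disjoint union of $s$-element sets $V_i$ for $i\in\mathbb Z/m\mathbb Z$, called \emph{groups}, in which two vertices are adjacent if their groups are at cyclic distance between $1$ and $r$. When $s=1$, this is the $r$-th power of a cycle.

\begin{theorem}\label{thm:cycles}
For all fixed $r,s\geq 1$, the family of graphs $C_m^r[s]$ has switching threshold
\[1-\frac{1}{\max\{r+1,\,rs\}}.\]
In particular, $r$-th powers of Hamilton cycles have switching threshold $r/(r+1)$.
\end{theorem}

The theorem remains true if $m$ is restricted to multiples of $r(r+1)$. For such $m$, the bandwidth theorem shows that the existence threshold is $r/(r+1)$, whatever the value of $s$. Hence, the two thresholds agree exactly when $s=1$ or $(r,s)=(1,2)$. Taking $r=1$ and $s$ large gives bipartite families of bounded degree and bounded bandwidth whose switching thresholds are arbitrarily close to $1$.

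The two thresholds already separate for a very familiar $4$-regular graph. Let $C_m\square C_m$ denote the $m\times m$ toroidal grid.

\begin{theorem}\label{thm:grids}
The family of graphs $C_m\square C_m$ has switching threshold $2/3$.
\end{theorem}

This remains true if $m$ is restricted to even values, in which case the existence threshold is $1/2$.

All three upper bounds come from one criterion, Proposition~\ref{prop:criterion}. They hold in a stronger, labeled form: any embedding of $H$ can be turned into any other by relocating boundedly many vertices at a time.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} collects notation and embedding lemmas. Section~\ref{sec:criterion} contains the general criterion for connectedness. We prove Theorems~\ref{thm:trees}, \ref{thm:cycles}, and \ref{thm:grids} in Sections~\ref{sec:trees}, \ref{sec:cycles}, and \ref{sec:grids}, and we close with open problems in Section~\ref{sec:future}.

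\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation and terminology}

\begin{itemize}
\item We write $\delta(G)$ for the minimum degree of $G$ and $G[W]$ for the subgraph induced on $W$.
\item For $P\subseteq V(H)$, we let $\partial P$ be the set of vertices outside $P$ that have a neighbor in $P$.
\item An \emph{embedding} of $F$ in $G$ is an injection $V(F)\to V(G)$ that sends edges to edges.
\item Two embeddings of $F$ in $G$ are \emph{$K$-equivalent} if they are joined by a sequence of embeddings in which consecutive terms differ on at most $K$ vertices of $F$.
\item A graph is \emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at most $d$.
\item A graph has \emph{bandwidth} at most $w$ if its vertices can be labeled by distinct integers so that the labels of adjacent vertices differ by at most $w$.
\end{itemize}

If $H$ has maximum degree at most $\Delta$ and all embeddings of $H$ in $G$ are $K$-equivalent, then $\Sw_{K\Delta}(H,G)$ is connected. We will often use the following observation without comment: if each of at most $t$ vertices has at least $(1-1/t+\eps)|W|$ neighbors in a set $W$, then these vertices have at least $\eps|W|$ common neighbors in $W$. We also use Hoeffding's inequality for sampling without replacement \cite{Hoeffding}. It says that the sum of at most $h$ numbers sampled from a list contained in an interval of length $\lambda$ falls below its mean by $u$ or more with probability at most $\exp(-2u^2/(h\lambda^2))$.

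\subsection{Two embedding theorems}

We use the following results as black boxes.

\begin{theorem}[\cite{BST}]\label{thm:bandwidth}
For all $t,\Delta\geq 2$ and $\eps>0$, there is $\gamma>0$ such that the following holds for large $N$. Every $N$-vertex graph with minimum degree at least $(1-1/t+\eps)N$ contains every $t$-colorable $N$-vertex graph with maximum degree at most $\Delta$ and bandwidth at most $\gamma N$.
\end{theorem}

The next theorem is the tree embedding theorem of \cite{KSStrees} with one prescribed vertex. For this form, see Kathapurkar and Montgomery \cite{KM} and Montgomery, M\"uyesser, and Pehova \cite{MMP}.

\begin{theorem}\label{thm:rooted}
Fix $\Delta$ and $\eps>0$, and let $N$ be large. Let $T$ be an $N$-vertex tree with maximum degree at most $\Delta$, and let $G$ be an $N$-vertex graph with $\delta(G)\geq(1/2+\eps)N$. For all $a\in V(T)$ and $x\in V(G)$, some embedding of $T$ in $G$ sends $a$ to $x$.
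\end{theorem}

\subsection{Moving a small graph}

The proof of the next lemma is the standard argument for recoloring degenerate graphs \cite{CHJ1,DFFV}.

\begin{lemma}\label{lem:degenerate}
Let $F$ be a $(t-1)$-degenerate graph. If every set of at most $t$ vertices of $G$ has more than $|V(F)|$ common neighbors, then all embeddings of $F$ in $G$ are $1$-equivalent.
\end{lemma}

\begin{proof}
We use induction on $|V(F)|$. Let $\varphi$ and $\psi$ be embeddings, and let $v$ be a vertex of degree at most $t-1$. There is a sequence of single-vertex moves joining the restrictions of $\varphi$ and $\psi$ to $F-v$. Suppose the next move in this sequence sends some vertex to $y$. Just before making it, move $v$ to an unoccupied common neighbor of $y$ and the current images of the neighbors of $v$. The move to $y$ is then legal for $F$. After the last move, send $v$ to $\psi(v)$.
\end{proof}

\subsection{Fillable sets}

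We will repeatedly erase part of an embedding and redraw it on a different set of vertices. The following definition describes the parts for which this is always possible.

\begin{definition}
A set $P\subseteq V(H)$ is \emph{$\beta$-fillable} if the following holds. Let $G$ be any graph, let $W\subseteq V(G)$ have size $|P|$, and let $g:\partial P\to V(G)\setminus W$ be any map. If every vertex of $W\cup g(\partial P)$ has at least $\beta|W|$ neighbors in $W$, then there is a bijection $P\to W$ that, together with $g$, sends every edge of $H$ meeting $P$ to an edge of $G$.
\end{definition}

To show that a large set is fillable, we assemble part of it from bounded sets.

\begin{definition}
Let $C$ and $X$ be disjoint sets of vertices of a graph. We say that $C$ is \emph{$t$-attachable to $X$} if $C$ can be partitioned into independent sets $Y_1,\ldots,Y_f$ so that, for each $i$,
\[|\{x\in X: x\text{ has a neighbor in }Y_i\}|+|\{j<i:\text{some edge joins }Y_j\text{ to }Y_i\}|\leq t.\]
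A set can be \emph{$(t,b)$-built on $X$} if it has a partition into sets $C_1,C_2,\ldots$ of size at most $b$ such that each $C_i$ is $t$-attachable to $X\cup C_1\cup\cdots\cup C_{i-1}$.
\end{definition}

Given a map $g:X\to V(G)$, call an injection $C\to V(G)$ \emph{compatible with $g$} if the two maps together send all edges inside $C$, and all edges between $C$ and $X$, to edges of $G$.

\begin{lemma}\label{lem:attach}
For all $b$ and $\eps>0$, there is $c>0$ such that the following holds for every sufficiently large set $W\subseteq V(G)$. Suppose $C$ is $t$-attachable to $X$ and $|C|\leq b$. Let $g:X\to V(G)$ be a map such that every vertex of $W\cup g(X)$ has at least $(1-1/t+\eps)|W|$ neighbors in $W$. Then at least $c|W|^{|C|}$ injections $C\to W$ are compatible with $g$.
\end{lemma}

\begin{proof}
Choose independent uniformly random vertices $y_1,\ldots,y_f\in W$, and send all of $Y_i$ to $y_i$. Each $y_i$ is required to be adjacent to at most $t$ vertices that are already determined, so all of the requirements hold with probability at least $\eps^f$. Now replace $y_1$ by $|Y_1|$ independent random vertices, each subject to all of the requirements on $y_1$. By Jensen's inequality, a success probability $p$ becomes at least $p^{|Y_1|}$. Repeat this for $y_2,\ldots,y_f$. We find that a random map $C\to W$ preserves the relevant edges with probability bounded below in terms of $b$ and $\eps$. It fails to be injective with probability at most $b^2/|W|$.
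\end{proof}

The next lemma is a simple instance of the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS}. We embed most of $P$ using Theorem~\ref{thm:bandwidth}, which gives no control over where any vertex goes. We then connect this part to the rest using vertices that were set aside in advance.

\begin{lemma}\label{lem:fill}
Fix $t,\Delta,b\geq 2$ and $\eps>0$, let $N$ be large, and put $M=\lceil\log^2N\rceil$. Let $H$ have maximum degree at most $\Delta$. Suppose an $N$-element set $P\subseteq V(H)$ has a partition into sets $Z,A,J,B$ with the following properties.
\begin{enumerate}[(a)]
\item All neighbors of vertices in $Z$ lie in $A$, and $\partial B\subseteq J$.
\item We have $|Z|\geq M|J|$ and $|P\setminus B|\leq N^{2/3}$.
\item Add to $H$ a set $Z'$ containing, for each $z\in Z$, a new vertex $z'$ with the same neighbors as $z$. In the resulting graph, $A$ can be $(t,b)$-built on $\partial P\cup Z\cup Z'$.
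\item The set $J$ can be $(t,b)$-built on $\partial P\cup A\cup B$.
\item The graph $H[B]$ is $t$-colorable and has bandwidth at most $N^{2/3}$.
\end{enumerate}
Then $P$ is $(1-1/t+\eps)$-fillable.
\end{lemma}

\begin{proof}
Let $G$, $W$, and $g$ be given. Before embedding $B$, we will use only $o(N)$ vertices of $W$. Hence, we may always apply Lemma~\ref{lem:attach} to the unused part of $W$, with $\eps/2$ in place of $\eps$.

Let $C_1,C_2,\ldots$ be the partition of $J$ from (d). Let $X_i$ be the set of neighbors of $C_i$ in $\partial P\cup A\cup B\cup C_1\cup\cdots\cup C_{i-1}$. For each $i$ in turn, choose $M$ independent random maps $f_{i,1},\ldots,f_{i,M}$ from $C_i$ to the unused part of $W$. There are at most $((\Delta+1)N)^{\Delta b}$ maps $X_i\to W\cup g(\partial P)$. For each of them, the probability that no $f_{i,j}$ is compatible with it is at most $(1-c)^M$. We can therefore choose the $f_{i,j}$ to be injections with pairwise disjoint images such that every map $X_i\to W\cup g(\partial P)$ is compatible with some $f_{i,j}$. Mark these images as used.

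For each $i$, each $v\in C_i$, and each $1\leq j<M$, select a different vertex $z(v,j)\in Z$. Call $f_{i,j}(v)$ and $f_{i,j+1}(v)$ its \emph{first} and \emph{second positions}. Give every other vertex of $Z$ one new vertex of $W$, which serves as both of its positions. Map each $z\in Z$ to its first position and $z'$ to the second position of $z$. By (c) and Lemma~\ref{lem:attach}, we can embed $A$ in unused vertices, compatibly with this map and with $g$. The edges at each $z\in Z$ are now preserved whichever of its positions it takes.

Exactly $|Z|+|A|+|J|$ vertices have been used. Embed $H[B]$ in the remaining ones using Theorem~\ref{thm:bandwidth}. Finally, consider $C_1,C_2,\ldots$ in order. When we reach $C_i$, the set $X_i$ has been embedded, so we can embed $C_i$ by a compatible map $f_{i,j}$. For each $v\in C_i$, put $z(v,j')$ in its first position if $j'<j$ and in its second position if $j'\geq j$. This uses each of $f_{i,1}(v),\ldots,f_{i,M}(v)$ exactly once, so we obtain the desired bijection.
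\end{proof}

\section{A Criterion for Connectedness}\label{sec:criterion}

Lemma~\ref{lem:degenerate} needs unoccupied vertices, and a spanning embedding has none. The following proposition shows that vertices occupied by fillable sets serve just as well.

\begin{proposition}\label{prop:criterion}
Fix $t,\Delta\geq 2$ and $\eps>0$, and put $\alpha=1-1/t$. Let $L$ be a sufficiently large integer, and let $n$ be sufficiently large in terms of $L$. Let $H$ be an $n$-vertex graph with maximum degree at most $\Delta$. Suppose $V(H)$ is partitioned into a set $S$ and a family $\mathcal P$ of sets, called pieces, such that
\begin{enumerate}[(i)]
\item $|S|\leq\eps n/10$, and $H[S]$ is $(t-1)$-degenerate;
\item each $P\in\mathcal P$ satisfies $\partial P\subseteq S$ and $L\leq|P|\leq L^2$;
\item each $P\in\mathcal P$ is $(\alpha+\eps/4)$-fillable.
\end{enumerate}
If $G$ is an $n$-vertex graph with $\delta(G)\geq(\alpha+\eps)n$, then all embeddings of $H$ in $G$ are $L^8$-equivalent.
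\end{proposition}

We keep these hypotheses throughout the section. The proof uses the fact that random sets of constant size inherit a minimum degree condition. This fact has been combined with rooted embedding theorems before, in order to construct spread distributions on spanning structures \cite{BLM,JLS,KMP}. In our setting, the random set has to be a union of pieces of an embedding that we do not get to choose.

\subsection{Redrawing a few pieces}

For $\mathcal Q\subseteq\mathcal P$, let $V(\mathcal Q)$ be the union of the pieces in $\mathcal Q$. Fix an embedding $\varphi$ of $H$ in $G$. A vertex of $G$ is \emph{$\beta$-good for $\mathcal Q$} if it has at least $\beta|V(\mathcal Q)|$ neighbors in $\varphi(V(\mathcal Q))$. The family $\mathcal Q$ is \emph{$\beta$-dense} if, for every $P\in\mathcal Q$, all vertices of $\varphi(P\cup\partial P)$ are $\beta$-good for $\mathcal Q$. By (i), every vertex of $G$ is $(\alpha+0.9\eps)$-good for $\mathcal P$, regardless of $\varphi$.

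\begin{lemma}\label{lem:sample}
Let $0<\beta\leq 1$. Suppose $\mathcal Q$ is $\beta$-dense and $x_0$ is $\beta$-good for $\mathcal Q$. Let $\mathcal A\subseteq\mathcal Q$ have size at most $2L^2$, and let $L^6\leq h\leq|\mathcal Q|$. Choose $\mathcal R$ uniformly among the $h$-element subfamilies of $\mathcal Q$ that contain $\mathcal A$. With probability at least $1-h^{-2}$, the family $\mathcal R$ is $(\beta-\eps/10)$-dense and $x_0$ is $(\beta-\eps/10)$-good for $\mathcal R$.
\end{lemma}

\begin{proof}
Fix $Q\in\mathcal Q$ and $x\in\varphi(Q\cup\partial Q)$, and condition on the event $Q\in\mathcal R$. For $P\in\mathcal Q$, let $\xi(P)$ be the number of neighbors of $x$ in $\varphi(P)$, minus $\beta|P|$. Then $|\xi(P)|\leq L^2$ and $\sum_{P\in\mathcal Q}\xi(P)\geq 0$. The pieces in $\mathcal A\cup\{Q\}$ contribute at most $3L^4$ to this sum in absolute value. The other members of $\mathcal R$ form a uniform sample from the rest of $\mathcal Q$. Therefore, $\sum_{P\in\mathcal R}\xi(P)$ has mean at least $-6L^4\geq-h$, and Hoeffding's inequality gives
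\[\Pr\Big[\sum_{P\in\mathcal R}\xi(P)<-2h\ \Big|\ Q\in\mathcal R\Big]\leq\exp\Big(-\frac{h}{2L^4}\Big)\leq\exp(-h^{1/3}/2).\]
Outside this event, $x$ is $(\beta-\eps/10)$-good for $\mathcal R$, because $|V(\mathcal R)|\geq hL\geq 20h/\eps$. The same estimate holds for $x_0$ without conditioning. Since $\sum_Q\Pr[Q\in\mathcal R]=h$, the total probability of failure is at most
\[\big(h(\Delta+1)L^2+1\big)\exp(-h^{1/3}/2)\leq h^{-2}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:redraw}
Let $\mathcal R$ be a family of at most $L^6$ pieces. Let $\theta$ be an embedding of $H-V(\mathcal R)$ in $G$, and let $W$ be the set of vertices that it leaves unoccupied. If every vertex of $W\cup\theta(\partial V(\mathcal R))$ has at least $(\alpha+\eps/2)|W|$ neighbors in $W$, then $\theta$ extends to an embedding of $H$.
\end{lemma}

\begin{proof}
Partition $W$ uniformly at random into sets $W_P$, for $P\in\mathcal R$, with $|W_P|=|P|$. The set $W\cup\theta(\partial V(\mathcal R))$ has at most $(\Delta+1)L^8$ vertices. The probability that one of them has fewer than $(\alpha+\eps/4)|W_P|$ neighbors in some $W_P$ is at most $(\Delta+1)L^{14}\exp(-\eps^2L/8)<1$. Take a partition for which this does not happen, and use (iii) to embed each $P$ in $W_P$. By (ii), no edges join different pieces.
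\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
Let $\varphi$ and $\psi$ be embeddings of $H$. We transform $\varphi$ into $\psi$ in two steps, and we keep the name $\varphi$ for the current embedding.

\smallskip
\noindent{\bf Step 1: Agreement on $S$.} By (i) and Lemma~\ref{lem:degenerate}, the restrictions of $\varphi$ and $\psi$ to $S$ are joined by single-vertex moves through embeddings of $H[S]$. It suffices to imitate one such move. Suppose it sends $v\in S$ from $x$ to $y$.

Since $\varphi$ is a bijection and $y\notin\varphi(S)$, the vertex $y$ lies in the image of some piece. Let $\mathcal A$ consist of this piece and the pieces containing neighbors of $v$. Apply Lemma~\ref{lem:sample} with $\mathcal Q=\mathcal P$ and $x_0=x$. We obtain an $(\alpha+0.8\eps)$-dense family $\mathcal R\supseteq\mathcal A$ of $L^6$ pieces for which $x$ is $(\alpha+0.8\eps)$-good.

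Define $\theta$ on $H-V(\mathcal R)$ by $\theta(v)=y$ and $\theta=\varphi$ elsewhere. This is an embedding because all neighbors of $v$ outside $V(\mathcal R)$ lie in $S$. Its unoccupied set is obtained from $\varphi(V(\mathcal R))$ by replacing $y$ with $x$, so Lemma~\ref{lem:redraw} extends it to an embedding of $H$. Before doing so, we discard from $\mathcal R$ one piece outside $\mathcal A$ and leave that piece where it is. As $|V(\mathcal R)|\geq L^7$, removing at most $L^2$ vertices does not spoil the degree condition of Lemma~\ref{lem:redraw}. The new embedding then differs from $\varphi$ on at most $L^8$ vertices, and on $S$ it differs only at $v$.

\smallskip
\noindent{\bf Step 2: Agreement on the pieces.} Order the pieces at random as $P_1,\ldots,P_p$. Apply Lemma~\ref{lem:sample} to the embedding $\psi$, with $\mathcal Q=\mathcal P$ and $\mathcal A=\emptyset$. Since $\sum_{h\geq L^6}h^{-2}<1$, we can fix an order in which every family $\mathcal Q_i=\{P_i,\ldots,P_p\}$ with at least $L^6$ members is $(\alpha+0.8\eps)$-dense with respect to $\psi$.

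Suppose $\varphi$ agrees with $\psi$ on $S\cup P_1\cup\cdots\cup P_{i-1}$. If $|\mathcal Q_i|\leq L^6$, then $\varphi$ and $\psi$ differ on at most $L^8$ vertices, and we are done. Otherwise, note that $\varphi(V(\mathcal Q_i))=\psi(V(\mathcal Q_i))$ and that the two embeddings agree on the boundary of every piece. Hence, $\mathcal Q_i$ is also $(\alpha+0.8\eps)$-dense with respect to $\varphi$.

Let $\mathcal A$ consist of $P_i$ and all pieces $P$ such that $\varphi(P)$ meets $\psi(P_i)$. Then $\mathcal A\subseteq\mathcal Q_i$ and $|\mathcal A|\leq L^2+1$. Lemma~\ref{lem:sample} gives an $(\alpha+0.7\eps)$-dense family $\mathcal R$ of $L^6$ pieces with $\mathcal A\subseteq\mathcal R\subseteq\mathcal Q_i$. Let $\theta$ equal $\varphi$ outside $V(\mathcal R)$ and equal $\psi$ on $P_i$. Because $\psi(P_i)\subseteq\varphi(V(\mathcal R))$ and $\varphi=\psi$ on $\partial P_i$, this is an embedding of $H-V(\mathcal R\setminus\{P_i\})$. Its unoccupied set is obtained by deleting at most $L^2$ vertices from $\varphi(V(\mathcal R))$, which has size at least $L^7$. Lemma~\ref{lem:redraw} therefore extends $\theta$ to an embedding of $H$. This embedding differs from $\varphi$ on at most $L^8$ vertices and agrees with $\psi$ on $S\cup P_1\cup\cdots\cup P_i$. Induction on $i$ finishes the proof.
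\end{proof}

\section{Spanning Trees}\label{sec:trees}

\subsection{Lower bound}

A disjoint union of two cliques of nearly equal sizes has minimum degree $\lfloor n/2\rfloor-1$ and contains no spanning tree. Thus, the switching threshold in Theorem~\ref{thm:trees} is at least $1/2$.

\subsection{Upper bound}

We first strengthen Theorem~\ref{thm:rooted} so that it controls two vertices. In the next two lemmas, $\Delta$ and $\eps$ are fixed, $N$ is large, and $T$ and $G$ are as in that theorem.

\begin{lemma}\label{lem:subtree}
If $K$ is a subtree of $T$ with between $1$ and $\sqrt N$ vertices, then every embedding of $K$ in $G$ extends to an embedding of $T$.
\end{lemma}

\begin{proof}
The forest $T-V(K)$ has at most $\Delta\sqrt N$ components, each joined to $K$ by one edge. Greedily embed the components that have fewer than $\log^2N$ vertices. This uses $o(N)$ vertices. Partition the unused vertices at random into sets whose sizes are those of the remaining components. By Hoeffding's inequality, we may assume that every vertex of $G$ is adjacent to at least a $(1/2+\eps/2)$-fraction of each set. Use Theorem~\ref{thm:rooted} to embed each remaining component in its set, choosing the image of its vertex of attachment so that the edge to $K$ is preserved.
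\end{proof}

\begin{lemma}\label{lem:tworoots}
Let $a,b\in V(T)$, and let $X,Y\subseteq V(G)$ each have size at least $(1/2+\eps)N$. Some embedding of $T$ in $G$ sends $a$ into $X$ and $b$ into $Y$.
\end{lemma}

\begin{proof}
If $a=b$, apply Theorem~\ref{thm:rooted} with a vertex of $X\cap Y$. Otherwise, root $T$ at $a$. Let $b^-$ be the parent of $b$, let $D$ be the subtree formed by $b$ and its descendants, and let $T'=T-V(D)$. Every vertex of $G$ has at least $2\eps N$ neighbors in $Y$. We consider three cases.

\smallskip
\noindent{\bf Case 1:} $|V(T')|<\log^2N$. Embed $T'$ greedily with $a$ in $X$, send $b$ to an unused vertex of $Y$ adjacent to the image of $b^-$, and apply Lemma~\ref{lem:subtree}.

\smallskip
\noindent{\bf Case 2:} Both $T'$ and $D$ have at least $\log^2N$ vertices. Split $V(G)$ at random into sets $W'$ and $W$ of sizes $|V(T')|$ and $|V(D)|$. We may assume that $X$, $Y$, and the neighborhood of every vertex each contain at least a $(1/2+\eps/2)$-fraction of both sets. Use Theorem~\ref{thm:rooted} to embed $T'$ in $W'$ with $a$ in $X$. The image of $b^-$ has a neighbor $y\in Y\cap W$. Use Theorem~\ref{thm:rooted} again to embed $D$ in $W$ with $b$ at $y$.

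\smallskip
\noindent{\bf Case 3:} $|V(D)|<\log^2N$. Put $M=\lceil\log^2N\rceil$. A random choice gives distinct vertices $y_1,\ldots,y_M\in Y$ such that every vertex of $G$ is adjacent to at least one of them. Greedily find embeddings $f_1,\ldots,f_M$ of $D$ with disjoint images such that $f_j(b)=y_j$.

Take a subtree $K_0$ of $T'$ that contains $a$ and has $\lfloor N^{1/3}\rfloor$ vertices. Since degrees are bounded, we can select vertices $z(v,j)\in V(K_0)\setminus\{b^-\}$, for $v\in V(D)$ and $1\leq j<M$, that are at distance at least $5$ from one another and from $a$. Let $K\subseteq T'$ be the subtree obtained from $K_0$ by adding all neighbors of the selected vertices.

We embed $K$ as follows. Send $z(v,j)$ to $f_j(v)$. All other vertices will receive distinct images outside the images of $f_1,\ldots,f_M$. Send the neighbors of $z(v,j)$ to common neighbors of $f_j(v)$ and $f_{j+1}(v)$, and send $a$ into $X$. Then embed the remaining vertices in order of their distance from $a$. When its turn comes, each of them has at most two embedded neighbors: its parent and at most one child adjacent to a selected vertex. So there is always an available image.

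By Lemma~\ref{lem:subtree}, with $\eps/2$ in place of $\eps$, this embedding extends to an embedding of $T'$ in $G-f_M(V(D))$. Choose $j$ such that $y_j$ is adjacent to the image of $b^-$. For all $v\in V(D)$ and all $j\leq i<M$, move $z(v,i)$ to $f_{i+1}(v)$. The result is an embedding of $T'$ that leaves the image of $f_j$ unoccupied. Embed $D$ by $f_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Fix $\eps>0$, choose $L$ large, and let $n$ be large. Let $H$ be an $n$-vertex tree with maximum degree at most $\Delta$, and suppose $\delta(G)\geq(1/2+\eps)n$. Then $G$ contains $H$ by Theorem~\ref{thm:rooted}. We verify the hypotheses of Proposition~\ref{prop:criterion} with $t=2$.

Root $H$. Repeatedly choose a lowest vertex whose subtree has at least $L^2$ vertices, and delete that subtree. The chosen vertices form a nonempty set $S_0$ of size at most $n/L^2$, and every component of $H-S_0$ has fewer than $L^2$ vertices. Let $S_1$ be the closure of $S_0$ under taking lowest common ancestors, so that $|S_1|\leq 2|S_0|$. A component of $H-S_1$ cannot contain the parents of two different vertices of $S_1$, since it would then contain their lowest common ancestor. Hence, each component sends at most two edges to $S_1$, one upward and one downward.

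Let $S$ be the union of $S_1$ and all components of $H-S_1$ with fewer than $L$ vertices, and let the other components be the pieces. We have
\[|S|\leq(1+\Delta L)|S_1|\leq\frac{4\Delta n}{L}\leq\frac{\eps n}{10},\]
and $H[S]$ is a forest. Thus, (i) and (ii) hold. For (iii), apply Lemma~\ref{lem:tworoots} to a piece, with $\eps/4$ in place of $\eps$. Here $a$ and $b$ are the endpoints in the piece of its edges to $S$, and $X$ and $Y$ are the neighborhoods in $W$ of the images of the other endpoints. (If there is only one such edge, take $a=b$ and $X=Y$.)
\end{proof}

\section{Powers and Blow-Ups of Cycles}\label{sec:cycles}

Throughout this section, $H=C_m^r[s]$, $n=ms$, and $t=\max\{r+1,rs\}$. A \emph{run} is a union of consecutive groups, and its \emph{length} is the number of these groups.

\subsection{Lower bound}

An independent set in $H$ has at most $n/(r+1)$ vertices, so a slightly unbalanced complete $(r+1)$-partite graph contains no copy of $H$. This proves the lower bound in Theorem~\ref{thm:cycles} when $t=r+1$. The following proposition handles the remaining case.

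\begin{proposition}
Suppose $rs>r+1$, and fix $k$. For every large multiple $m$ of $r(r+1)$, there is an $n$-vertex graph $G$ with $\delta(G)\geq(1-1/t)n-(6r+1)s$ such that $\Sw_k(H,G)$ has an isolated vertex and at least one other vertex.
\end{proposition}

\begin{proof}
Color $V(H)$ periodically with $t=rs$ colors so that every run of length $r$ contains each color once. Form $G$ from $H$ by joining every two vertices that have different colors and lie in groups at cyclic distance greater than $3r$. The bound on $\delta(G)$ is immediate. Since $H$ is $(r+1)$-colorable and $t>r+1$, Theorem~\ref{thm:bandwidth} finds a copy of $H$ in $G$ even after an edge of the original copy is deleted. It remains to show that the original copy is isolated.

We first observe that the common neighborhood in $G$ of the run $V_{i+1}\cup\cdots\cup V_{i+r}$ is $V_i\cup V_{i+r+1}$. Indeed, a common neighbor $y$ must be joined by an edge of $H$ to the vertex of the run that shares its color. Its group is then within distance $2r$ of every group of the run, so all edges from $y$ to the run belong to $H$.

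Now let $H'$ be a copy with $|E(H')\setminus E(H)|\leq k$, and denote its groups by $V_i'$. At most $4k$ vertices have different neighborhoods in $H$ and $H'$. As $m$ is large, we may assume that none of them lies in $V_1'\cup\cdots\cup V_{r+1}'$. In either copy, the groups are the classes of vertices with equal neighborhoods. Moreover, two groups are consecutive if and only if they are adjacent and have $(2r-2)s$ common neighbors. It follows that $V_1',\ldots,V_{r+1}'$ are consecutive groups of $H$. After rotating and possibly reflecting the indices, we have $V_i'=V_i$ for $1\leq i\leq r+1$.

Suppose $V_i'=V_i$ for all $1\leq i\leq j$, where $r+1\leq j<m$. By the observation above, $V_{j+1}'\subseteq V_{j-r}\cup V_{j+1}$. Since $V_{j+1}'$ is disjoint from $V_{j-r}'=V_{j-r}$, it equals $V_{j+1}$. We conclude that $H'=H$.
\end{proof}

\subsection{Upper bound}

The main task is to bridge a gap between two embedded runs.

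\begin{lemma}\label{lem:link}
Let $q=(r+1)2^{r+1}$, and let $m$ be large. Every run of length $q$ is $t$-attachable to every set disjoint from it.
\end{lemma}

\begin{proof}
We define lists $\Sigma_0,\ldots,\Sigma_r$, where $\Sigma_j$ consists of $2^{j+1}$ words of length $j+1$. Let $\Sigma_0=(u_0,v_0)$. Given $\Sigma_{j-1}=(Q_0,\ldots,Q_h)$, take new letters $u_j,v_j,w_{j,1},\ldots,w_{j,h}$, which we say have \emph{level} $j$, and put
\[\Sigma_j=(Q_0u_j,\ Q_0w_{j,1},\ Q_1w_{j,1},\ Q_1w_{j,2},\ Q_2w_{j,2},\ \ldots,\ Q_{h-1}w_{j,h},\ Q_hw_{j,h},\ Q_hv_j).\]
The following facts about $\Sigma_r$ hold by induction.
\begin{itemize}
\item The first word is $u_0\cdots u_r$, the last is $v_0\cdots v_r$, and consecutive words differ in exactly one position.
\item The only letters of lower level that share a word with $u_j$ are $u_0,\ldots,u_{j-1}$. The analogous statement holds for $v_j$.
\item Each letter $w_{j,i}$ shares a word with exactly $j+1$ letters of lower level.
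\end{itemize}

Concatenate the words of $\Sigma_r$, and use the resulting $q$ letters to label the groups of the run. By the first fact, any $r+1$ consecutive labels are the letters of a single word, in some order. Hence, the groups with a given label form an independent set, and two of these sets are joined by an edge only if their labels share a word. Order the sets as $u_0,\ldots,u_r,v_r,\ldots,v_0$, followed by the $w_{j,i}$ in order of increasing level.

The set labeled $u_j$ has $(r-j)s$ neighbors outside the run and is joined to $j$ earlier sets. The set labeled $v_j$ has $js$ neighbors outside the run and is joined to $r-j$ earlier sets. Both totals are at most $rs$. The set labeled $w_{j,i}$ has no neighbors outside the run and is joined to at most $j+1\leq r+1$ earlier sets.
\end{proof}

\begin{lemma}\label{lem:runs}
Fix $\eps>0$. Every sufficiently long run $P$ of length at most $m-r$ is $(1-1/t+\eps)$-fillable.
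\end{lemma}

\begin{proof}
Let $N=|P|$ and $M=\lceil\log^2N\rceil$. Divide $P$ into runs from left to right. Begin with $2qsM$ pairs, each consisting of a run of length $q$ followed by a run of length $2r+1$. Let $Z$ contain one vertex from the middle group of each run of length $2r+1$, and let $A$ consist of the other vertices in these pairs. Let $J$ consist of the next $q$ groups and the last $q$ groups of $P$, and let $B$ be the run between them.

We apply Lemma~\ref{lem:fill} with $b=qs$. Conditions (a), (b), and (e) are clear, and (d) follows from Lemma~\ref{lem:link}. For (c), we first attach the runs of length $2r+1$, each with its vertex $z\in Z$ removed. If such a run has groups $U_1,\ldots,U_{2r+1}$, use the independent sets
\[U_1\cup U_{r+2},\quad\ldots,\quad U_r\cup U_{2r+1},\quad U_{r+1}\setminus\{z\}.\]
For $i\leq r$, the $i$-th set is joined only to $z$, $z'$, and $i-1$ earlier sets, and $i+1\leq t$. The last set, if nonempty, is joined only to the $r$ earlier sets. We then attach the runs of length $q$ in $A$ using Lemma~\ref{lem:link}.
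\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
Fix $\eps>0$, choose $L$ large, let $m$ be large, and suppose $\delta(G)\geq(1-1/t+\eps)n$. A run of length $r$ induces a graph of maximum degree $(r-1)s\leq t-1$, so it can be embedded greedily. Applying Lemma~\ref{lem:runs} to its complement shows that $G$ contains $H$.

Next, let $S$ be a union of runs of length $r$ that are separated by runs of lengths between $L$ and $3L$. Take the separating runs as the pieces. Then $|S|\leq rn/L$, the graph $H[S]$ has maximum degree at most $t-1$, and each piece has between $L$ and $L^2$ vertices. The pieces are $(1-1/t+\eps/4)$-fillable by Lemma~\ref{lem:runs}. Proposition~\ref{prop:criterion} gives the upper bound.
\end{proof}

\section{Toroidal Grids}\label{sec:grids}

In this section, $H=C_m\square C_m$ has vertex set $(\mathbb Z/m\mathbb Z)^2$, and $n=m^2$.

\subsection{Lower bound}

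We use the winding number of a $3$-coloring, which is a well-known obstruction to recoloring (see \cite{CHJ2}).

\begin{proposition}
Let $m>4k$ be a multiple of $6$, and let $G$ be the complete tripartite graph with parts of size $n/3$. Then $\Sw_k(H,G)$ is disconnected.
\end{proposition}

\begin{proof}
Label the parts of $G$ by $\mathbb Z/3\mathbb Z$. For adjacent vertices $x$ and $y$, let $\omega(x,y)\in\{-1,1\}$ be congruent modulo $3$ to the label of $y$ minus the label of $x$. The sum of $\omega$ around a $4$-cycle is an even multiple of $3$ with absolute value at most $4$, so it is $0$. Consequently, in any copy of $H$, the sum of $\omega$ is the same around all rows (oriented in parallel), and it is the same around all columns. Call a copy \emph{steep} if $\omega$ is constant along each row and each column.

Suppose $H_1$ is steep and $H_2$ is adjacent to it in $\Sw_k(H,G)$. At most $4k$ vertices have different neighborhoods in the two copies, so some row of $H_2$ contains none of them. In either copy, a path $xyz$ lies along a row or column if and only if $y$ is the only common neighbor of $x$ and $z$. Therefore, any three consecutive vertices of our row lie along a row or column of $H_1$, and so $\omega$ is constant along our row. Its sum around every row of $H_2$ is then $\pm m$, which forces it to be constant along every row. The same argument applies to columns, so $H_2$ is steep.

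It remains to exhibit copies of both kinds. Every proper $3$-coloring of $H$ with equal color classes gives a copy of $H$ in $G$. The coloring $(i,j)\mapsto i+j\bmod 3$ gives a steep one. For the other kind, let $h(i,j)$ be the element of $\{\lfloor 6j/m\rfloor,\lfloor 6j/m\rfloor+1\}$ with the same parity as $i+j$. The values of $h$ at adjacent points of $\mathbb Z^2$ differ by $1$, and we have $h(i+m,j)=h(i,j)$ and $h(i,j+m)=h(i,j)+6$. Thus, $h\bmod 3$ is a proper coloring of $H$. Its classes have equal sizes because $\lfloor 6j/m\rfloor$ takes each residue modulo $3$ on $m/3$ rows. Each row alternates between two colors, so the resulting copy is not steep.
\end{proof}

\subsection{Upper bound}

If we embed a rectangle one vertex at a time inside a prescribed boundary, then the last vertex has four embedded neighbors. A few identifications reduce this number to three.

\begin{lemma}\label{lem:cell}
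Every rectangle in $H$ with both side lengths between $5$ and $m-2$ is $3$-attachable to every set disjoint from it.
\end{lemma}

\begin{proof}
Identify the rectangle with $\{1,\ldots,p\}\times\{1,\ldots,q\}$. Let $O_1$ be its outermost cycle, let $O_2$ be the next cycle, and let $I$ be the rest. We list the independent sets in order.

Begin with the two parity classes of $I$. Next take $U=\{(1,2),(2,1)\}$, which has two neighbors outside the rectangle. All remaining sets are single vertices. The first is $(1,1)$, which is joined to $U$ and to two outside vertices.

Now traverse the rest of $O_1$, from $(3,1)$ around to $(1,3)$. Each vertex before the last is joined to its predecessor on $O_1$ and to at most two outside vertices. The last is joined to its predecessor, to $U$, and to one outside vertex.

Then traverse $O_2\setminus\{(2,2)\}$, from $(3,2)$ around to $(2,3)$. A corner of $O_2$ is joined to its predecessor and to two vertices of $O_1$. Any other vertex is joined to at most one predecessor, to one vertex of $O_1$, and to one class of $I$. Finally, $(2,2)$ is joined only to $U$, $(3,2)$, and $(2,3)$.
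\end{proof}

\begin{lemma}\label{lem:rectangles}
Fix $\eps>0$, let $\ell$ be large, and let $m\geq 3\ell+2$. Every rectangle $P$ in $H$ with side lengths between $\ell$ and $3\ell$ is $(2/3+\eps)$-fillable.
\end{lemma}

\begin{proof}
Let $N=|P|$. Choose coordinates $x_0<\cdots<x_a$ and $y_0<\cdots<y_{a'}$, with all consecutive differences between $6$ and $11$, such that
\[P=\{(x,y):x_0<x<x_a,\ y_0<y<y_{a'}\}.\]
The rows and columns with these coordinates divide $P$ into \emph{crossings} $(x_i,y_j)$, \emph{segments} lying strictly between consecutive crossings, and rectangular \emph{cells} with side lengths between $5$ and $10$. Put $h=\lceil\log^3N\rceil$, and define
\begin{align*}
Z&=\{(x_i,y_j):0<i<h,\ 0<j<a'\},\\
A&=\{(x,y)\in P:x\leq x_h\}\setminus Z,\\
B&=\{(x,y):x_{h+1}\leq x\leq x_{a-1},\ y_1\leq y\leq y_{a'-1}\}.
\end{align*}
Let $J$ be the rest of $P$. It consists of the ring of cells surrounding $B$ and the segments that separate these cells from one another.

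We apply Lemma~\ref{lem:fill} with $t=3$ and $b=100$. Conditions (a) and (e) are clear. Condition (b) holds because $|J|=O(\sqrt N)$, while $|Z|$ and $|A|$ have order $\sqrt N\log^3N$. For (c), first attach the crossings with first coordinate $x_h$. Then attach the vertices of each segment in $A$ one at a time, in order along the segment. Each of these has at most three earlier neighbors, even with the vertices of $Z'$ included. Finally, attach the cells in $A$ using Lemma~\ref{lem:cell}. For (d), attach the vertices of the segments in $J$ in the same way, and then attach the cells in $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grids}]
Fix $\eps>0$, choose $L$ large, let $m$ be large, and suppose $\delta(G)\geq(2/3+\eps)n$. Since $H$ is $3$-colorable and has bandwidth $O(m)$, Theorem~\ref{thm:bandwidth} shows that $G$ contains $H$. Put $\ell=\lceil\sqrt L\rceil$. Let $S$ be a union of rows and columns whose removal leaves rectangles with side lengths between $\ell$ and $3\ell$, and take these rectangles as the pieces. Each has between $L$ and $L^2$ vertices, and each is $(2/3+\eps/4)$-fillable by Lemma~\ref{lem:rectangles}. We have $|S|\leq 2n/\ell\leq\eps n/10$. The vertices of degree greater than $2$ in $H[S]$ are pairwise nonadjacent, so $H[S]$ is $2$-degenerate. Proposition~\ref{prop:criterion}, with $t=3$, gives the upper bound.
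\end{proof}

\section{Future Work}\label{sec:future}

Alon, Brice\~no, Chandgotia, Magazinov, and Spinka \cite{ABCMS} proved that $\mathbb Z^d$ has frozen proper colorings with $d+1$ colors, whereas with $d+2$ colors every proper coloring of the boundary of a large box extends to its interior. This suggests the following conjecture, whose cases $d=1$ and $d=2$ are contained in Theorems~\ref{thm:cycles} and \ref{thm:grids}.

\begin{conjecture}
The family of $d$-dimensional toroidal grids with equal side lengths has switching threshold $d/(d+1)$.
\end{conjecture}

Our lower bound for grids relies on cycles that wrap around the torus, so it says nothing about grids in the plane.

\begin{problem}
Determine the switching threshold of the planar $m\times m$ grids. More generally, determine it for planar graphs of maximum degree at most $\Delta$.
\end{problem}

The size of the switches in our proofs grows as $\eps$ tends to $0$. The result of \cite{KPS} shows that this is unnecessary for Hamilton cycles.

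\begin{question}
For $r\geq 2$, are there constants $k$ and $C$ such that $\Sw_k(C_n^r[1],G)$ is connected for every $n$-vertex graph $G$ with $\delta(G)\geq rn/(r+1)+C$?
\end{question}

Finally, Theorems~\ref{thm:trees} and \ref{thm:cycles} show that the natural Markov chains on these spanning structures are irreducible. One would like to use them for sampling.

\begin{question}
Fix $\Delta$ and $\eps>0$. Is there a constant $k$ such that the lazy random walk on $\Sw_k(T,G)$ mixes in polynomial time whenever $T$ is an $n$-vertex tree with maximum degree at most $\Delta$ and $G$ is an $n$-vertex graph with $\delta(G)\geq(1/2+\eps)n$?
\end{question}

\end{document}
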